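# Exact asymptotic risk of false discovery rate thresholding over the whole sparse range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study FDR thresholding of $n$ independent exponential observations whose log-means lie in an $\ell^p$ ball of normalized radius $\eta$. Donoho and Jin found its worst-case squared error in the iterated limit $n\to\infty$, then $\eta\to0$. We find the worst-case risk along every sequence $\eta_n\to0$, for every sequence of FDR levels bounded away from 1, and for every $\ell^r$ loss with $0\le p<r$. We also give a necessary and sufficient condition for asymptotic minimaxity. A fixed level $q$ is minimax exactly when $q\le1/2$ and $n\eta_n^p/(\log\log n)^p\to\infty$.

The minimaxity criterion extends to general additive noise. Under a mild regularity condition, all fixed levels $q\le 1/2$ are minimax for many signals if and only if the noise tail is rapidly varying. In Gaussian noise, our results remove the restrictions on sparsity and on the level from the theorem of Abramovich, Benjamini, Donoho and Johnstone for $\ell^p$ balls. No sequence of levels is minimax over the whole range, but a modified step-up rule adapts from one signal to $o(n)$ signals. We also treat dependent noise.

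## 1. Introduction

Let $X_1,\dots,X_n$ be independent exponential variables with means $\mu_i\ge1$, most of them equal or close to 1. Such data arise as lifetimes, as periodogram ordinates, and as transformed $p$-values. Donoho and Jin [6] considered estimating $\theta_i=\log\mu_i$ under squared error, subject to
$$\frac1n\sum_{i=1}^n\theta_i^p\le\eta^p,\qquad 0<p<2.$$
Their main theorem concerns thresholding by the Benjamini–Hochberg rule [4] at a fixed level $q$. The ratio of its worst-case risk to the minimax risk tends to $\max\{1,q/(1-q)\}$ when first $n\to\infty$ and then $\eta\to0$.

That order of limits gives no guarantee along a specified sequence such as $\eta_n^p=n^{-1/2}$ or $1/\log n$, or for a handful of signals. We treat all sequences. We also take up the extensions to other noise laws and to dependent data that were proposed in [6, Section 8.2].

### 1.1. Minimax estimation of sparse means

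On the scale $Y_i=\log X_i$, the model is
$$Y_i=\theta_i+Z_i,\qquad i=1,\dots,n,$$
with Gumbel noise. We let the $Z_i$ be i.i.d. with a general known density $f$, and treat two problems together.

* In the *one-sided* problem, $\theta_i\ge0$ and $s(y)=y$.
* In the *two-sided* problem, $\theta_i\in\mathbb R$, $f$ is even and $s(y)=|y|$.

Put $T_i=s(Y_i)$, $S(t)=P\{s(Z)\ge t\}$ and $u=S^{-1}$ on $(0,1)$. Exponential data give the one-sided problem with $u(x)=\log\log(1/x)$.

Fix $0\le p<r<\infty$. The parameter space is
$$\Theta_n=\Big\{\theta:\sum_i|\theta_i|^p\le B\Big\},\qquad B=B_n>0,\qquad B/n\to0.$$
Thus $B=n\eta^p$ in the notation above. For $p=0$, the sum counts nonzero entries and $B$ is an integer. The risk and minimax risk are
$$R_n(\hat\theta,\theta)=E\sum_i|\hat\theta_i-\theta_i|^r,\qquad R_n^*=\inf_{\hat\theta}\sup_{\Theta_n}R_n(\hat\theta,\theta).$$

We use the following conditions, with limits taken as $t\to\infty$.

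**(A1)** *Regularity.* The density $f$ is positive, continuous, and nonincreasing on some half-line $[z_0,\infty)$. Also $E|Z|^{r'}<\infty$ for some $r'>r$, and $tf(t)S(t)^{1/r-1}\to0$.

**(A2)** *Rapid variation.* $S(ct)/S(t)\to0$ for every $c>1$.

**(A3)** *Superexponential tail.* $S(t+c)/S(t)\to0$ for every $c>0$.

Gumbel and Gaussian noise satisfy all three. Logistic noise and all densities proportional to $\exp(-|z|^\alpha)$, $\alpha>0$, satisfy (A1) and (A2). Student noise with more than $r$ degrees of freedom satisfies only (A1).

For $0<q\le1$, put $t_k=u(qk/n)$. Let $k_*$ be the least $k\ge1$ with $t_k\ge1$ and $kt_k^p\ge B$. Define the *ideal threshold* and the *effective number of signals* by
$$\tau=t_{k_*},\qquad m=B/\tau^p.$$
For each small fixed $x>0$, the index $\lceil xn\rceil$ eventually qualifies. Hence $k_*=o(n)$ and $\tau\to\infty$, uniformly in $q$. Minimality gives $k_*-1<m\le k_*$, so
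$$nS(\tau)=q\lceil m\rceil. \tag{1.1}$$
Write $\lambda$ and $\nu$ for the values of $\tau$ and $m$ at $q=1$.

Let $g(x)=\lfloor x\rfloor+(x-\lfloor x\rfloor)^{r/p}$, with $g(x)=x$ if $p=0$. By convexity, for $t\ge1$ and large $n$,
$$W(t):=\sup_{\Theta_n}\sum_i\min(|\theta_i|,t)^r=t^rg(B/t^p). \tag{1.2}$$
The *extremal vector* has $\lfloor B/t^p\rfloor$ entries equal to $t$, and at most one further nonzero entry, which uses the remaining budget. The function $W$ is nondecreasing, and $W(ct)\le c^rW(t)$ for $c\ge 1$.

**Theorem 1.1.** *Under (A1) and (A2), $R_n^*\sim W(\lambda)$. In particular, $R_n^*\sim B\lambda^{r-p}$ if $\nu\to\infty$.*

### 1.2. FDR thresholding

Let $q=q_n\in(0,1)$, and sort the statistics as $T_{(1)}\ge\dots\ge T_{(n)}$. Let $\hat k$ be the largest $k$ with $T_{(k)}\ge t_k$. If there is none, put $\hat k=0$ and $t_0=\infty$. The FDR estimator and its worst-case risk are
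$$\hat\theta_i=Y_i1\{T_i\ge t_{\hat k}\},\qquad \rho_n=\sup_{\Theta_n}R_n(\hat\theta,\theta).$$
For exponential data this is the logarithm of the estimator in [6]. We call it *asymptotically minimax* if $\rho_n/R_n^*\to1$.

The risk formula involves the largest expected number of signals above $\tau$,
$$J=\sup_{\Theta_n}\sum_{i:|\theta_i|>\tau/2}P_\theta\{T_i\ge\tau\}.$$
For each $c>1$, entries of size at least $c\tau$ exceed $\tau$ with probability tending to 1. Entries of size at most $\tau/c$ do so with probability tending to 0. Therefore
$$\lfloor c^{-p}m\rfloor-o(m)\le J\le\lfloor c^pm\rfloor+o(m).$$
So $J\sim m$ if $m\to\infty$ or $p=0$. Also $J=\lfloor m\rfloor+o(1)$ if $m$ is bounded and stays away from the positive integers.

Our main results are the next two theorems.

**Theorem 1.2.** *Assume (A1)–(A3) and $\limsup q_n<1$. Along every sequence with $B/n\to0$,*
$$\rho_n\sim\tau^r\left\{g(m)+\frac{(2q-1)_+}{1-q}\,J+\frac q{(1-q)^2}\right\}. \tag{1.3}$$
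*Condition (A3) is not needed if $m\to\infty$ or $q_n\to0$.*

**Theorem 1.3.** *Assume (A1) and (A2), and let $q_n\in(0,1)$ be arbitrary. FDR thresholding is asymptotically minimax if and only if*
$$\limsup q_n\le\tfrac12,\qquad W(\tau)\sim W(\lambda),\qquad q_n\tau^r=o(W(\lambda)). \tag{1.4}$$

1. *If $\nu\to\infty$, then (1.4) is equivalent to $\limsup q_n\le1/2$ and $\tau\sim\lambda$.*
2. *If $q$ is fixed, then (1.4) is equivalent to $q\le1/2$ and $\nu\to\infty$.*

For exponential data these statements become explicit.

**Corollary 1.4.** *Consider exponential data. Suppose $B/n\to0$ and $B/(\log\log n)^p\to x\in[0,\infty]$.*

1. *If $q$ is fixed and $x=\infty$, then $\rho_n/R_n^*\to\max\{1,q/(1-q)\}$.*
2. *If $q$ is fixed and $0<x<\infty$, then*
$$\frac{\rho_n}{R_n^*}=1+\frac1{g(x)}\left\{\frac{(2q-1)_+}{1-q}J+\frac q{(1-q)^2}\right\}+o(1).$$
*Here $J\to\lfloor x\rfloor$ if $p=0$ or $x$ is not an integer.*
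3. *If $q$ is fixed and $x=0$, then $\rho_n/R_n^*\to\infty$.*
4. *If $x=\infty$, the levels $q_n$ give asymptotic minimaxity if and only if*
$$\limsup q_n\le\frac12\quad\text{and}\quad\limsup\frac{\log\log(e/q_n)}{\log\log\min(n,n/B)}\le1.$$

Part 1 contains the main theorem of [6], by a diagonal argument.

### 1.3. Tails, adaptation and dependence

Rapid variation is the exact tail condition for this phenomenon.

**Theorem 1.5.** *Under (A1), the following are equivalent.*

1. *Condition (A2) holds.*
2. *FDR thresholding is asymptotically minimax for every fixed $q\le1/2$ and every sequence with $B/n\to0$ and $\nu\to\infty$.*

Theorem 1.3 implies that no single sequence $q_n$ serves all degrees of sparsity. The case $\nu=1$ forces $q_n\to0$. We can then let $B/n\to0$ so slowly that $\nu\to\infty$ and $\lambda\le u(q_n)/2\le\tau/2$, and minimaxity fails.

The remedy is to let the level depend on the rank. Let $\omega:[0,1]\to[0,1/2]$ be continuous, concave and nondecreasing, vanish only at 0, and satisfy
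$$u(x\omega(x))\sim u(x)\qquad\text{as }x\to0.$$

**Theorem 1.6.** *Under (A1) and (A2), such an $\omega$ exists. The step-up estimator with critical values*
$$t_k=u\big((k/n)\,\omega(k/n)\big)$$
*is asymptotically minimax whenever $B/n\to0$ and $\omega(1/n)=o(g(\nu))$. This includes all sequences with $\liminf\nu>0$.*

For exponential data we can take $\omega(x)=x/2$. The rule then compares $X_{(k)}$ with $\log(2n^2/k^2)$. It is asymptotically minimax for all $0\le p<r$ and all $1\le B=o(n)$.

Finally, suppose that each $Z_i$ has density $f$, but replace independence by one of the following conditions, where $d=d_n$.

**(D1)** The indices split into $d=o(m)$ classes, and the $Z_i$ within each class are independent.

**(D2)** The maximal correlations $\varrho_{ij}$ of $Z_i$ and $Z_j$ satisfy $\max_i\sum_j\varrho_{ij}\le d$, where $d\log(n/m)=o(m)$.

**Theorem 1.7.** *Assume (A1), (A2), $m\to\infty$, $\limsup q_n<1$, and either (D1) or (D2). Then*
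$$\rho_n\sim\max\{1,q/(1-q)\}\,B\tau^{r-p}.$$

### 1.4. Interpretation

A signal missed just below the threshold costs about $\tau^r$, and so does a false discovery. The first term of (1.3) is the cost of hiding every signal. Raising one signal above the threshold saves one unit but creates $q/(1-q)$ false discoveries on average, which explains the second term. The third term counts the false discoveries made when there is no signal at all.

That last term is invisible in the iterated limit. For example, with $q=1/2$, $p=0$ and a fixed number $B$ of signals, the risk ratio for exponential or Gaussian data tends to $1+2/B$.

### 1.5. Contents

Section 2 proves Theorem 1.1. Section 3 reduces the FDR risk to counts of misses and false discoveries. Sections 4 and 5 evaluate these counts for many and for few signals. Section 6 completes the main results, and Section 7 proves Theorems 1.5 and 1.6. Section 8 discusses scope and earlier work.

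### 1.6. Notation

Put $M(t)=E[s(Z)^r;\,s(Z)\ge t]$ for $t>0$, and abbreviate $g=g(m)$. Error terms in upper bounds are uniform over $\Theta_n$. Constants may depend on fixed auxiliary parameters. We repeatedly use
$$|\theta_i|-|Z_i|\le T_i\le|\theta_i|+s(Z_i).$$
We pass to subsequences freely. In particular, we may assume that $q_n\to q_0$, and that each of $m$ and $\nu$ is either bounded or tends to infinity. Conditions (A1) and (A2) are in force except in Lemma 2.3 and Section 7.1.

## 2. Asymptotics of minimax risk

### 2.1. Tail estimates

The first lemma collects standard facts about rapid variation [5].

**Lemma 2.1.** *Fix $c>1$ and $b\ge0$.*

1. *As $y\to\infty$, $(y/t)^bS(y)/S(t)\to0$ uniformly over $1\le t\le y/c$.*
2. *$M(ct)=o(t^rS(t))$ as $t\to\infty$.*
3. *$u(cx)\sim u(x)$ as $x\to0$. Under (A3), $u(cx)-u(x)\to0$.*

*Proof.* Given $\delta\in(0,1)$, we have $S(ct)\le\delta c^{-2b}S(t)$ for all $t\ge t_\delta$. If also $c^j\le y/t<c^{j+1}$ with $j\ge1$, iteration bounds the expression in part 1 by $\delta^j$. In particular $y^bS(y)\to0$, which handles $1\le t\le t_\delta$.

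For part 2, apply part 1 with $b=r+1$ to
$$M(ct)=(ct)^rS(ct)+\int_{ct}^\infty ry^{r-1}S(y)\,dy.$$
Part 3 follows from (A2) and (A3), since $S(u(x))/S(u(cx))=1/c$. ∎

**Lemma 2.2.** *Always $\tau\ge\lambda$. If $\liminf q_n>0$, then $\tau\sim\lambda$, and hence $m\sim\nu$ and $W(\tau)\sim W(\lambda)$.*

*Proof.* Lowering $q$ raises each $t_k$, so $\lceil m\rceil\le\lceil\nu\rceil$ and $\tau\ge\lambda$. Suppose $\liminf q_n>0$ and $\tau\ge c\lambda$ along a subsequence, with $c>1$. By (1.1) and Lemma 2.1,
$$\lceil m\rceil\tau^p=o(\lceil\nu\rceil\lambda^p).$$
This forces $\nu\to\infty$, and then $B\le\lceil m\rceil\tau^p=o(B)$, a contradiction. ∎

### 2.2. Upper bound by fixed thresholding

**Lemma 2.3.** *Assume only $E|Z|^r<\infty$, and fix $c>1$. For $t\ge1$, the estimator $Y_i1\{T_i\ge ct\}$ has worst-case risk at most*
$$(c^{2r}+Ct^{-r})W(t)+nM(t).$$

*Proof.* A coordinate with $|\theta_i|\le(c-1)t$ is retained only if $s(Z_i)\ge t$. Retaining such coordinates costs at most $nM(t)$. There are at most $CW(t)/t^r$ other coordinates, and retaining one costs at most $E|Z|^r$.

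Discarded coordinates with $|\theta_i|\le c^2t$ cost at most $c^{2r}W(t)$. A larger coordinate is discarded only if $|Z_i|\ge(1-1/c)|\theta_i|$, so it costs at most $CE|Z|^r$. ∎

Suppose $\nu\ge1$ and take $t=c\lambda$. Then $nM(c\lambda)=o(\lambda^r\lceil\nu\rceil)=o(W(\lambda))$. Letting $c\downarrow1$ gives $R_n^*\le(1+o(1))W(\lambda)$. If $\nu<1$, then $p>0$ and the zero estimator has worst-case risk $B^{r/p}=W(\lambda)$.

### 2.3. Lower bound

We use the independent-blocks prior familiar from the Gaussian theory [12], with randomized spike heights.

Take $\lceil\nu\rceil$ blocks of length $\ell=\lfloor n/\lceil\nu\rceil\rfloor$, so that $\ell\to\infty$ and $\ell S(\lambda)\to1$. Assign to each block one nonzero entry $b\le\lambda$ of the extremal vector for $W(\lambda)$. Fix $\delta\in(0,1/3)$. Independently in each block, place one spike at a uniform position $\iota$, with height $A$ uniform on $[(1-2\delta)b,(1-\delta)b]$.

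This prior is supported in $\Theta_n$, and its Bayes risk is the sum of the block risks. It suffices to show that each block has Bayes risk at least $((1-3\delta)^r-o(1))b^r$.

Let $w(y)=Ef(y-A)/f(y)$. The spike observation $Y_\iota$ has density $wf$, and the posterior probability of position $i$ is $\pi_i=w(Y_i)/\sum_jw(Y_j)$. We first show that
$$w(Y_\iota)=o_P(\ell). \tag{2.1}$$
If $b$ is bounded, continuity and positivity of $f$ give $w(Y_\iota)=O_P(1)$. If $b\to\infty$, then $z_0\le Y_\iota\le(1-\delta/2)b$ with probability tending to 1. On this event, monotonicity gives
$$f(Y_\iota)\ge\frac{S((1-\delta/2)b)-S(b)}{\delta b}.$$
Since $wf\le1/(\delta b)$, condition (A2) gives $w(Y_\iota)=o(1/S(b))=o(\ell)$ there. This proves (2.1).

Choose $c_n\to0$ with $P\{w(Y_\iota)\le c_n\ell\}\to1$. The variable $w(Z)1\{w(Z)\le c_n\ell\}$ then has mean tending to 1 and second moment at most $c_n\ell$. By Chebyshev's inequality, $\sum_{j\ne\iota}w(Y_j)\ge\ell/2$ with probability tending to 1. Hence $\pi_\iota\to0$ in probability.

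Distinguish whether or not $|\hat\theta_i|>\delta b$. In either case the posterior loss at coordinate $i$ is at least
$$b^r\min\{\delta^r(1-\pi_i),(1-3\delta)^r\pi_i\}\ge b^r(1-3\delta)^r\pi_i1\{\pi_i\le\delta^r/2\}.$$
Summing and taking expectations gives $b^r(1-3\delta)^rP\{\pi_\iota\le\delta^r/2\}$, as required. Letting $\delta\downarrow0$ proves Theorem 1.1. ∎

## 3. Bias and variance proxies

In Sections 3–5 we assume $q_n\to q_0<1$. Let $D=\{i:T_i\ge t_{\hat k}\}$ be the set of discoveries, so that $|D|=\hat k$. Fix $\gamma\in(0,1)$ and define
$$I=\{i:|\theta_i|>\gamma\tau\},\qquad N(k)=\#\{i\notin I:T_i\ge t_k\},$$
$$K=|D\cap I|,\qquad V=|D\setminus I|.$$
Then
$$\hat k=K+V,\qquad V=N(\hat k),\qquad |I|\le\min(\gamma^{-p}m,\gamma^{-r}g). \tag{3.1}$$
This section uses only the marginal laws of the $Z_i$.

### 3.1. Small coordinates behave like noise

The next inequality holds at all thresholds at once. It removes any need to locate the random FDR threshold.

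**Lemma 3.1.** *Fix $\delta\in(0,1)$. For all large $\tau$, all real $t$ and all $0\le a\le\gamma\tau$,*
$$S(t-a)\le(1+\delta)S(t)+\delta\Big(\frac a\tau\Big)^r\Big(1+\frac{S(t)}{S(\tau)}\Big). \tag{3.2}$$

*Proof.* By (A1), the derivative of $S^{1/r}$ is $o(1/t)$. For fixed $c<1$ it follows that
$$S(t-a)^{1/r}\le S(t)^{1/r}+o(1)\,a/t$$
as $t\to\infty$, uniformly in $0\le a\le ct$. Since $(x+y)^r\le(1+\delta)x^r+Cy^r$, we obtain
$$S(t-a)\le(1+\delta)S(t)+o(1)(a/t)^r. \tag{3.3}$$
Choose $\gamma'\in(\gamma,1)$. For $t\ge\gamma'\tau$, (3.2) follows from (3.3) with $c=\gamma/\gamma'$.

Next, there is a fixed $t_*\ge1$ such that
$$S(t-a)\le(1+\delta)S(t)+(2a/t)^r\qquad(t\ge t_*,\ a\ge0).$$
For $a\le t/2$ this follows from (3.3), and otherwise it is trivial. By Lemma 2.1, $(2\tau/t)^r\le\delta S(t)/S(\tau)$ throughout $t_*\le t\le\gamma'\tau$ once $\tau$ is large. This proves (3.2) in that range.

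Finally let $t\le t_*$. Uniform continuity gives $a_0>0$ such that $S(t-a)\le S(t)+\delta S(t_*)\le(1+\delta)S(t)$ for $a\le a_0$. For $a>a_0$, the last term of (3.2) is at least $\delta a_0^rS(t_*)/(\tau^rS(\tau))$, which eventually exceeds 1. ∎

Sum (3.2) over $i\notin I$, with $t=t_k$ and $a=|\theta_i|$. Since $\delta$ is arbitrary, (1.1) and (1.2) give, uniformly in $k$,
$$EN(k)\le(1+o(1))qk+o(g)\,(1+k/\lceil m\rceil). \tag{3.4}$$

### 3.2. Reduction to counts

**Lemma 3.2.** *Uniformly over $\Theta_n$,*
$$R_n(\hat\theta,\theta)\le(1+o(1))\Big\{\sum_i\min(|\theta_i|,\tau)^rP(i\notin D)+\tau^rEV\Big\}+o\big(\tau^r(g+q)\big).$$

We call the two terms in braces the *bias proxy* and the *variance proxy*.

*Proof.* Fix $c>1$. A missed coordinate costs $|\theta_i|^r$, and a discovered one costs $|Z_i|^r$.

A miss with $|\theta_i|\le c^2\tau$ costs at most $c^{2r}\min(|\theta_i|,\tau)^r$. Larger misses with $|Z_i|\ge(1-1/c)|\theta_i|$ have total expected cost $O(|I|)=o(\tau^rg)$.

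Every remaining miss has $T_i\ge|\theta_i|/c>c\tau$. Its rank $k$ exceeds $\hat k$, so $T_i<t_k$. The total cost of these misses is therefore at most
$$c^r\sum_{k:t_k>c\tau}t_k^r\le c^r\frac nq\int_0^{S(c\tau)}u(x)^r\,dx=c^r\frac nqM(c\tau)=o(\tau^r\lceil m\rceil). \tag{3.5}$$
Such coordinates exist only if $m\ge1$, and then $\lceil m\rceil\le2g$.

Discoveries in $I$ have expected cost $O(|I|)$. Discoveries outside $I$ with $|Z_i|\le c\tau$ cost at most $c^r\tau^rV$. Those with $s(Z_i)>c\tau$ have expected cost at most
$$nM(c\tau)=o(\tau^rq\lceil m\rceil)=o(\tau^r(g+q)). \tag{3.6}$$
In the one-sided problem there remains the case $i\notin I$, $Z_i<-c\tau$. Then $T_i<-(c-\gamma)\tau<u(q)=t_n$ for large $n$, so $i\notin D$. Let $c\downarrow1$ slowly. ∎

## 4. Asymptotic risk with many signals

Assume $m\to\infty$. We prove Theorem 1.7. Independent noise is the case $d=1$ of (D1), so this also proves (1.3) when $m\to\infty$.

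By (3.4), uniformly in $k$,
$$EN(k)\le(q_0+o(1))k+o(m). \tag{4.1}$$
Let $N$ be any count of threshold exceedances over a fixed set of indices. Under either dependence condition, the Cauchy–Schwarz inequality gives
$$\operatorname{Var}N\le d\,EN. \tag{4.2}$$
Under (D1), Hölder's inequality across the classes, as in [10], also gives
$$Ee^{\xi N/d}\le\exp\{(e^\xi-1)EN/d\},\qquad \xi>0. \tag{4.3}$$

**Lemma 4.1.** *Fix $a\in(q_0,1)$ and put $\Delta=\max_{0\le k\le n}(N(k)-ak)$. Then $E\Delta=o(m)$.*

*Proof.* Choose $q_0<a_1<a_2<a$ and $\delta>0$. For real $x\ge0$ put $N(x)=N(\min(\lfloor x\rfloor,n))$. Use the grid $x_j=\delta m(a/a_2)^j$, stopped at its first point beyond $n$. By (4.1), $EN(x_j)\le a_1x_j$ for large $n$. Monotonicity of $N$ gives
$$E\Delta\le\delta m+\sum_{j\ge1}E(N(x_j)-a_2x_j)_+.$$

Under (D1), choose $\xi>0$ with $\zeta=\xi a_2-(e^\xi-1)a_1>0$. By (4.3), the $j$th term is at most $(d/\xi)e^{-\zeta x_j/d}\le d^2/(\xi\zeta x_j)$. The sum is $O(d^2/m)=o(m)$.

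Under (D2), use (4.2) and the inequality $(y-b)_+\le y^2/(4b)$ for $b>0$. Each term is $O(d)$, and there are $O(\log(n/m))$ terms. The sum is again $o(m)$. Since $\delta$ is arbitrary, the lemma follows. ∎

### 4.1. Upper bound

By (3.1), $V\le a(K+V)+\Delta$, so
$$V\le\frac{aK+\Delta}{1-a}. \tag{4.4}$$
The bias proxy is at most $\tau^r(m-\gamma^rEK)$. Lemma 3.2 now gives
$$\tau^{-r}R_n(\hat\theta,\theta)\le m+\Big(\frac a{1-a}-\gamma^r\Big)EK+o(m).$$
Use $0\le K\le\gamma^{-p}m$, and let $a\downarrow q_0$ and $\gamma\uparrow1$. This gives the upper bound in Theorem 1.7.

### 4.2. Lower bound

First let $\theta$ have $\lfloor m\rfloor$ entries equal to $\gamma\tau$ and the rest zero. Then $I$ is empty, so $E\hat k=o(m)$ by (4.4). The risk is at least $(\gamma^r-o(1))m\tau^r$. Letting $\gamma\uparrow1$ gives
$$\rho_n\ge(1-o(1))m\tau^r. \tag{4.5}$$

Next suppose $q_0>0$. Define the *null risk*
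$$R_n^0(\theta)=E\sum_{i\in D:\ \theta_i=0}|Z_i|^r.$$
Fix $c>1$. Let $\theta$ have $j=\lfloor c^{-p}m\rfloor$ entries equal to $c\tau$ and the rest zero, and put $k=\lfloor\gamma j/(1-q_0)\rfloor$. By Lemma 2.1, $t_k\sim\tau$. By Markov's inequality, $j-o_P(m)$ signals exceed $t_k$. By (4.2), so do $q_0k+o_P(m)$ zero coordinates.

Since $j+q_0k\ge k+(1-\gamma)j$, we have $\hat k\ge k$ with probability tending to 1. All these zero coordinates are then discovered, and each costs at least $t_k^r$. Letting $c\downarrow1$ and $\gamma\uparrow1$ gives
$$\sup_{\Theta_n}R_n^0(\theta)\ge\Big(\frac{q_0}{1-q_0}-o(1)\Big)m\tau^r. \tag{4.6}$$
Together with (4.5), this proves Theorem 1.7. ∎

## 5. Asymptotic risk with few signals

Now the noise is independent and $m$ is bounded. We allow both $m\to0$ and $q\to0$.

### 5.1. A Poisson calculation

Let $\Pi$ be a unit-rate Poisson process. For $0<a<1$ and integers $j\ge0$, put
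$$H_j=\max\{k\in\mathbb Z_{\ge0}:j+\Pi(ak)\ge k\}.$$
For real $x\ge 0$, put
$$h(a,x)=\frac{ax}{1-a}+\frac a{(1-a)^2}.$$
The constant $h(q,0)$ is the limiting expected number of false rejections under the global null, due to Finner and Roters [8].

**Lemma 5.1.** *We have $\Pi(aH_j)=H_j-j$ and $E(H_j-j)=h(a,j)$.*

*Proof.* The random walk $k-\Pi(ak)$ has drift $1-a$ and integer steps at most 1. Hence $H_j$ is its last visit to $j$, which gives the first identity. By Wald's identity, the first visit has mean time $j/(1-a)$. The strong Markov property then gives $EH_j=j/(1-a)+EH_0$.

By the Markov property, $P\{H_0=k\}$ is proportional to $P\{\Pi(ak)=k\}=k^kz^k/k!$, where $z=ae^{-a}$. Lagrange inversion gives $\sum_{k\ge0}k^kz^k/k!=1/(1-a)$. Since $z\,da/dz=a/(1-a)$, logarithmic differentiation yields $EH_0=a/(1-a)^2$. ∎

### 5.2. Upper bound

Define $I$ with $\gamma=1/2$. Then $|I|\le C_0$ for a fixed integer $C_0$. By (3.4),
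$$EN(k)\le ak,\qquad a=a_n=q+o(q+g),$$
where we may take $a\ge q$. For large $n$ we have $a<1$ and $ae^{1-a}\le\beta$, with $\beta<1$ fixed. Markov's inequality applied to $a^{-N(k)}$ gives
$$P\{\hat k=k\}\le P\{N(k)\ge k-C_0\}\le a^{-C_0}(ae^{1-a})^k. \tag{5.1}$$
Fix an integer $k_0$ exceeding both $C_0$ and $\sup_n\lceil m\rceil$. Then
$$E[\hat k;\hat k>k_0]\le a\,\epsilon(k_0),\qquad \epsilon(k_0)=e^{C_0+1}\sum_{k>k_0}k\beta^{k-C_0-1}, \tag{5.2}$$
and $\epsilon(k_0)\to0$ as $k_0\to\infty$.

Since $t_{k_0}\sim\tau$, the probabilities $\pi_i(k)=P\{T_i\ge t_k\}$ tend to zero uniformly over $i\notin I$ and $k\le k_0$. As a process in $k$, the indicator $1\{T_i\ge t_k\}$ has the law of
$$\min\{1,\Pi_i(-\log(1-\pi_i(k)))\},$$
where the $\Pi_i$ are independent unit-rate Poisson processes. By superposition, we can couple the counts so that $N(k)\le\Pi(a'k)$ for all $k\le k_0$, with $a'=(1+o(1))a$. We can take $\Pi$ independent of
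$$K'=\#\{i\in I:T_i\ge t_{k_0}\}.$$

On $\{\hat k\le k_0\}$ we have $K\le K'$, so $\hat k\le K'+\Pi(a'\hat k)$. Defining $H$ with parameter $a'$, we get $\hat k\le H_{K'}$ and
$$V\le\Pi(a'H_{K'})=H_{K'}-K'.$$
Since $h$ is affine in its second argument, Lemma 5.1 and (5.2) give
$$EV\le h(q,EK')+o(q+g)+a\,\epsilon(k_0). \tag{5.3}$$

*Case $q_0=0$.* Since $K'\le2^rg$, we have $h(q,EK')=q+o(q+g)$. The bias proxy is at most $\tau^rg$. Apply Lemma 3.2 and let $k_0\to\infty$ to get $\rho_n\le(1+o(1))\tau^r(g+q)$, the upper bound in (1.3).

*Case $q_0>0$, under (A3).* Now $t_1-t_{k_0}\to0$ and $t_{k_0}\le\tau\le t_1$. Uniform continuity of the noise distribution function gives
$$\sup_{\theta_i}P\{t_{k_0}\le T_i<t_1\}\to0. \tag{5.4}$$
Put $\kappa(\theta)=\sum_{i\in I}P\{T_i\ge\tau\}$, so that $0\le\kappa\le J$ and $EK'=\kappa+o(1)$.

Every coordinate with $T_i\ge t_1$ is discovered. Coordinates with $|\theta_i|\le\tau-\sqrt\tau$ contribute $o(1)$ to $\kappa$. The bias proxy is therefore at most $\tau^r(g-\kappa+o(1))$. By (5.3) and Lemma 3.2,
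$$\tau^{-r}R_n(\hat\theta,\theta)\le g+\frac{2q-1}{1-q}\kappa+\frac q{(1-q)^2}+\epsilon(k_0)+o(1).$$
Maximizing over $\kappa\in[0,J]$ and letting $k_0\to\infty$ gives the upper bound in (1.3).

### 5.3. Lower bound

Let $\theta\in\Theta_n$ have boundedly many nonzero entries. Counting only zero coordinates above $t_1$ gives
$$R_n^0(\theta)\ge(1-o(1))q\tau^r. \tag{5.5}$$

If $q_0>0$ we can say more. Let $N_0(k)$ count the zero coordinates above $t_k$, and let $K''$ count the nonzero coordinates above $t_1$. These are independent, and $(N_0(k))_{k\le k_0}$ converges in law to $(\Pi(q_0k))_{k\le k_0}$. Put
$$k''=\max\{0\le k\le k_0:K''+N_0(k)\ge k\}.$$
Then $\hat k\ge k''$. At least $k''-K''$ zero coordinates are thus discovered at a cost of at least $t_{k_0}^r\sim\tau^r$ each. Let $n\to\infty$ and then $k_0\to\infty$. Monotone convergence and Lemma 5.1 give
$$R_n^0(\theta)\ge\tau^r\{h(q,EK'')-o(1)\}. \tag{5.6}$$

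For misses, (5.2) gives
$$P(i\in D)\le P\{T_i\ge t_{k_0}\}+\epsilon(k_0). \tag{5.7}$$
Fix $c\in(0,1)$ and let $\theta$ be $c$ times the extremal vector for $W(\tau)$. By (5.7), each signal is missed with probability tending to 1. Add (5.5) if $q_0=0$, or (5.6) if $q_0>0$, and let $c\uparrow1$. We obtain
$$\rho_n\ge(1-o(1))\,\tau^r\Big\{g+\frac q{(1-q)^2}\Big\}. \tag{5.8}$$
This does not use (A3), and by (4.5) it also holds when $m\to\infty$. It is the lower bound in (1.3) if $q_0\le1/2$.

It remains to treat $q_0>1/2$ under (A3). Choose $\theta\ge0$ with $\kappa(\theta)=J-o(1)$; symmetry permits this in the two-sided problem. Set the entries below $\tau-\sqrt\tau$ to zero, and reduce those above $\tau+\sqrt\tau$ to that value. This changes $\kappa$ by $o(1)$.

Let $\ell\le C_0$ nonzero entries remain. The unused budget is $m'\tau^p$, where $m'=m-\ell+o(1)\ge0$. On fresh coordinates, add $c$ times the extremal vector for this budget. By (5.4) and (5.7), the expected cost of misses is at least
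$$\tau^r\{\ell-J+c^rg(m')-o(1)\}.$$
Here $\ell+g(m')=g(\ell+m')=g(m)+o(1)$. Also $EK''\ge J-o(1)$ by (5.4). Add (5.6) and let $c\uparrow1$ to get
$$\rho_n\ge\tau^r\{g-J+h(q,J)-o(1)\}.$$
This is the lower bound in (1.3).

## 6. Proof of the main results

### 6.1. Proof of Theorem 1.2

Every subsequence has a further subsequence on which $q_n$ converges and $m$ either tends to infinity or is bounded. Section 4 treats the first case, and Section 5 the second. Condition (A3) was used only for bounded $m$ with $q_0>0$. ∎

### 6.2. Proof of Theorem 1.3

Assume (1.4). If $q_0=0$, Theorem 1.2 gives $\rho_n\sim W(\tau)+q\tau^r\sim W(\lambda)$. If $q_0>0$, the third condition forces $m\to\infty$, and Theorem 1.2 gives $\rho_n\sim W(\tau)\sim W(\lambda)$.

Conversely, assume minimaxity, and first suppose $q_0<1$. Since $W(\tau)\ge W(\lambda)$, inequality (5.8) gives the last two conditions in (1.4). If $q_0>1/2$, these force $m\to\infty$. The risk ratio then tends to $q_0/(1-q_0)>1$, a contradiction.

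Now suppose $q_0=1$. The discovery set increases with $q$, and hence so does the null risk. Compare with any fixed level $q'<1$, using Lemma 2.2.

* If $\nu\to\infty$, (4.6) gives $\rho_n\ge(1-o(1))W(\lambda)q'/(1-q')$.
* If $\nu$ is bounded, (5.6) gives $\rho_n\ge(1-o(1))\lambda^rq'/(1-q')^2$.

Letting $q'\uparrow1$ shows that $\rho_n/R_n^*\to\infty$. This proves the equivalence.

If $\nu\to\infty$, then $W(c\lambda)\sim c^{r-p}W(\lambda)$ for each $c>1$. Thus $W(\tau)\sim W(\lambda)$ is equivalent to $\tau\sim\lambda$, which implies the third condition. This is part 1. Part 2 follows from Lemma 2.2. ∎

### 6.3. Proof of Corollary 1.4

By Lemma 2.1, $u(k/n)\sim u(1/n)$ for fixed $k$. The definition of $k_*$ therefore shows that $\nu$ is bounded along a subsequence exactly when $B/u(1/n)^p$ is, and that the two are then asymptotically equal. Hence $\nu\to x$. Parts 1–3 follow from Theorems 1.1 and 1.2 and Lemma 2.2.

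Put $L=\log\min(n,n/B)$. Equation (1.1) reads $e^\tau=\log(n/(q\lceil m\rceil))$. Since
$$\tau^{-p}\max(1,B)\le\lceil m\rceil\le2\max(1,B),$$
we have $e^\tau=L+\log(1/q)+O(1+\log\tau)$. Thus
$$\tau=\log(L+\log(1/q))+o(1),\qquad\lambda=\log L+o(1).$$
Part 4 now follows from Theorem 1.3. ∎

## 7. Necessity of light tails and full adaptation

### 7.1. Proof of Theorem 1.5

Theorem 1.3 gives one implication. For the other, suppose (A2) fails. There are then $c>1$, $\delta>0$ and $x_j\to\infty$ with $S(cx_j)\ge\delta S(x_j)$.

Since $y^{r'}S(y)\to0$, this function attains its maximum over $[cx_j,\infty)$ at some $y_j$. Put $t=y_j/c\ge x_j$. If $t\ge cx_j$, maximality gives $S(t)\le c^{r'}S(ct)$. Otherwise
$$S(t)\le S(x_j)\le\delta^{-1}S(cx_j)\le\delta^{-1}c^{r'}S(ct).$$
Maximality also gives $S(y)\le(ct/y)^{r'}S(ct)$ for $y\ge ct$. Integrating, we find $M(t)\le Ct^rS(ct)$, with $C$ independent of $j$.

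Fix $b\in(1,c)$. Choose $c_1>1$ and $A>0$ with $c_1^{2r}+C/A<b^{r-p}$. Put
$$q=\frac1{2(A+1)},\qquad\varepsilon_j=At^pS(ct)\to0,\qquad B=\lfloor n\varepsilon_j\rfloor.$$
Since $W(t)\le Bt^{r-p}$, Lemma 2.3 gives, for fixed $j$,
$$\limsup_n\frac{R_n^*}{Bt^{r-p}}\le c_1^{2r}+C/A+O(t^{-r}).$$

Let $\theta$ have $\lfloor B/(bt)^p\rfloor\le nAS(ct)$ entries equal to $bt$ and the rest zero. Apply the Glivenko–Cantelli theorem to the zero coordinates. Uniformly over $x\le ct$,
$$\frac1n\#\{i:T_i\ge x\}\le S(x)+AS(ct)+o_P(1)\le\frac{S(x)}{2q}+o_P(1).$$
If $\hat k\ge1$, the left side equals $S(x)/q$ at $x=t_{\hat k}$. Hence $t_{\hat k}>ct$ with probability tending to 1. Counting missed signals gives
$$\liminf_n\frac{\rho_n}{Bt^{r-p}}\ge b^{r-p}\{1-S((c-b)t)\}.$$

For fixed large $j$ we have $\nu\to\infty$, because the moment condition gives $u(1/n)^p=o(n)$. Let $j=j(n)\to\infty$ sufficiently slowly. Then $B/n\to0$, $\nu\to\infty$ and $\liminf\rho_n/R_n^*>1$. ∎

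### 7.2. Proof of Theorem 1.6

Lemma 2.1 and a diagonal argument give a function $0<\omega_0\le1/2$ with $\omega_0(x)\to0$ and $u(x\omega_0(x))\sim u(x)$ as $x\to0$. Its least nondecreasing concave majorant is an admissible $\omega$.

We use Section 3 with the new critical values, taking $\tau=\lambda$, $m=\nu$, $g=g(\nu)$ and $\gamma=1/2$. Since $S(t_k)/S(\lambda)\le k/\lceil\nu\rceil$, Lemma 3.1 gives
$$EN(k)\le(1+o(1))k\omega(k/n)+o(g)(1+k/\lceil\nu\rceil). \tag{7.1}$$

Only two estimates in the proof of Lemma 3.2 change. In (3.5), the condition $t_k>c\lambda$ forces $k/n\to0$ uniformly, so $t_k\le\sqrt c\,u(k/n)$. The sum is thus at most $CnM(\sqrt c\,\lambda)=o(\lambda^r\lceil\nu\rceil)$, as before.

In (3.6), $nM(c\lambda)=o(\lambda^rg)$ if $\nu\ge1$. If $\nu<1$, then $\lambda=u(1/n)\sim t_1$, and
$$nM(c\lambda)\le nM(\sqrt c\,t_1)=o(\lambda^r\omega(1/n))=o(\lambda^rg).$$
The risk is therefore at most $(1+o(1))\lambda^r(g+EV)$. It remains to show that $EV=o(g)$. Put $\beta=0.6e^{0.4}<1$.

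*Suppose $\nu\to\infty$.* Fix $a\in(0,1)$, and choose $x>0$ with $\omega(x)<a$. By (7.1), the counts $N(\min(k,\lfloor xn\rfloor))$ satisfy (4.1) with $\omega(x)$ in place of $q_0$. Lemma 4.1 applies to them, and the argument for (4.4) gives
$$E[V;\hat k\le xn]\le\frac a{1-a}2^p\nu+o(\nu).$$
For $k>xn$ we have $EN(k)\le0.6k$. As in (5.1), $P\{\hat k=k\}\le0.6^{-|I|}\beta^k$. Since $|I|=o(n)$, it follows that $E[V;\hat k>xn]\to0$. Let $a\downarrow0$.

*Suppose $\nu$ is bounded,* so that $|I|\le C_0$. Put $a_k=EN(k)/k$. Concavity gives $\omega(k/n)\le k\omega(1/n)$. By (7.1), $a_k\le0.6$ and $a_k\le k\cdot o(g)$, uniformly in $k$. Markov's inequality applied to $a_k^{-N(k)}$ now gives
$$EV\le\sum_{k\ge1}kP\{N(k)\ge\max(1,k-C_0)\}\le C\sum_{k\ge1}ka_k\beta^k=o(g).$$
Theorem 1.1 completes the proof. ∎

## 8. Discussion

### 8.1. Scope of the results

In (D1), $d=o(m)$ cannot be weakened to $d=O(m)$. Fix $q$, take $\theta=0$, and let the noise be constant on independent blocks of length $d\sim Cm$. Any full block above $t_d$ is discovered in its entirety. The risk is thus at least $(1-o(1))qd\tau^r$, which exceeds the value in Theorem 1.7 when $C$ is large.

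We have not found the exact risk in two cases: when $q_n\to1$, and when (A3) fails, $m$ is bounded and $q_0>0$. Theorem 1.3 shows that FDR thresholding is not minimax in either. We assume a known noise law and do not treat weak $\ell^p$ balls. For exponential data $\lambda$ is an iterated logarithm, so convergence may be very slow.

### 8.2. Relation to other work

The problem, the bias and variance proxies, and the constant $q/(1-q)$ for exponential data come from Donoho and Jin [6]. They approximate the random threshold by a population functional, using convergence in Kolmogorov distance. We use Lemma 3.1 and the pathwise bounds (3.5) and (4.4) in its place. Estimate (3.5) is a sample counterpart of their Lemma 5.6.

For Gaussian noise, Abramovich, Benjamini, Donoho and Johnstone [2] proved the ratio $\max\{1,q/(1-q)\}$ over $\ell^p$ balls under the conditions
$$\log^5n\le B\le n^{1-\delta},\qquad q_n\ge c/\log n,\qquad r\le2.$$
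They also treated weak balls. As reported in [11], Wu and Zhou [14] lowered the exponent 5 to any exponent above 4.5. For strong balls, Theorem 1.2 removes all three restrictions, and Theorem 1.3 locates the true boundary for fixed $q$ at $B/(\log n)^{p/2}\to\infty$. The Gaussian minimax risk itself is known from [7, 15].

Jiang and Zhang [11] obtained adaptation over a very wide sparse range, including $1\le B=o(n)$ for $p=0$. Their theorem concerns Gaussian noise, squared error and smooth threshold functions, and it excludes hard thresholding. Theorem 1.6 is a counterpart for hard thresholding, general noise and general $r$. The idea of a level that depends on rank appears in the discussion of model selection penalties in [2].

Other work on non-Gaussian noise addresses different questions. Averkamp and Houdré [3] study wavelet thresholding over smoothness classes. Neuvial and Roquain [13] and Abraham, Castillo and Roquain [1] study classification and testing losses. Rapid variation also appears in the theory of exact support recovery of Gao and Stoev [9].
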